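\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Two commutators suffice]{Two commutators suffice in Chevalley groups\\over rings of stable rank $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{commutator width, Gauss decomposition, Coxeter element, stable rank}
\subjclass[2020]{Primary 20G35; Secondary 20F12, 20G41}
\begin{abstract}
Elementary Chevalley groups of rank at least $2$ over commutative rings of stable rank $1$ are shown to have commutator width at most $2$, which is optimal for every root system. In rank $1$ the same bound holds if $\mathbb F_2$ is not a residue field, and otherwise the width can be infinite.
\end{abstract}
\maketitle

\section{Introduction}
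Every element of a finite non-abelian simple group is a commutator \cite{EG,LOST}. For linear groups over rings this fails, and one asks for the \emph{commutator width}, the least $N$ such that every element of the commutator subgroup is a product of $N$ commutators. Over rings of stable rank $1$, Vaserstein and Wheland \cite{VW} obtained the bound $2$ for $GL(n,R)$, $n\geqslant3$. Other classical groups were treated in \cite{AVY}, and groups over local rings in \cite{GS}. Smolensky, Sury and Vavilov \cite[Problems 1 and 2]{SSV} asked whether elements of an elementary Chevalley group are products of two commutators from the full adjoint group, or of three from the elementary group. They also suggested that the width of the elementary group might always be at most $2$, see also \cite[\S6.2]{HSVZ}. The best general estimates known to us are due to Smolensky \cite{Sm}. As stated in the preprint version, they are $3$ for $\mathsf A_\ell,\mathsf F_4,\mathsf G_2$, then $4$ for $\mathsf B_\ell,\mathsf C_\ell,\mathsf D_\ell,\mathsf E_7,\mathsf E_8$, and $5$ for $\mathsf E_6$.

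The present paper proves the bound $2$ for all root systems of rank at least $2$ and all commutative rings of stable rank $1$ (Theorem~\ref{thm:main}). This includes the groups of types $\mathsf C_2$ and $\mathsf G_2$ that are not perfect. For $\mathsf A_1$ we need the ring to have no residue field $\mathbb F_2$. Theorem~\ref{thm:sharp} shows that the bound cannot be lowered for any root system, and that the condition for $\mathsf A_1$ cannot be dropped.

As in \cite{VW,Sm}, we write an element as a quotient of two conjugates of companion matrices and spend one commutator on moving them into a convenient position. We start from the Gauss decomposition, so a toral factor is present. The main point is that the companion matrices can be placed so that what remains, the toral factor included, is a product of two elements of opposite unipotent radicals, and for a suitable parabolic subgroup every such product is one commutator. The types $\mathsf A_1,\mathsf C_2,\mathsf G_2$ need in addition a lemma on units.

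Throughout, $\Phi$ is a reduced irreducible root system with fundamental roots $\alpha_1,\ldots,\alpha_\ell$ in Bourbaki's numbering and simple reflections $\sigma_i$. Its coroot and coweight lattices are $Q^\vee\subseteq P^\vee$. Rings are commutative with $1$, and $E=E(\Phi,R)$ is the elementary subgroup of the simply connected Chevalley group. It is generated by the root subgroups $X_\alpha=\{x_\alpha(t)\mid t\in R\}$. We put
\[ w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u),\qquad h_\alpha(u)=w_\alpha(u)w_\alpha(-1), \]
and abbreviate $X_{\alpha_i}$, $w_{\alpha_i}$ to $X_i$, $w_i$. The $h_\alpha(u)$ generate the torus $H=Q^\vee\otimes R^*$. We write $[x,y]=xyx^{-1}y^{-1}$, and $x\sim y$ means conjugacy in $E$. Note that a conjugate of $x$ times a conjugate of $x^{-1}$ is a commutator.

For a closed unipotent set of roots $S$, the group $U(S)$ is the product of the $X_\alpha$, $\alpha\in S$, in any order. Put $U=U(\Phi^+)$ and $U^-=U(\Phi^-)$. Let $m_k(\alpha)$ be the coefficient of $\alpha_k$ in $\alpha$, and let $\Sigma_k=\{\alpha\mid m_k(\alpha)>0\}$. The parabolic subgroup $P_k$ is generated by $H$ and the $X_\alpha$ with $m_k(\alpha)\geqslant0$. Its unipotent radical $U_k=U(\Sigma_k)$ is normal in it, and $U_k^-=U(-\Sigma_k)$.

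For $w$ in the Weyl group put $\Lambda(w)=\Phi^+\cap w\Phi^-$. If the lengths of $w$ and $w'$ add, then $\Lambda(ww')=\Lambda(w)\sqcup w\Lambda(w')$, and hence $U\dot wU\dot w'U=U\dot w\dot w'U$ for any lifts $\dot w,\dot w'$.

\section{Coxeter cells and commutators}
In this section $R$ is an arbitrary commutative ring.

\begin{definition}
For an ordering $\mathbf i=(i_1,\ldots,i_\ell)$ of $1,\ldots,\ell$ and $\varepsilon\in(R^*)^\ell$ put
\begin{align*}
&\pi_{\mathbf i}(\varepsilon)=w_{i_1}(\varepsilon_{i_1})\cdots w_{i_\ell}(\varepsilon_{i_\ell}),\qquad C_{\mathbf i}(\varepsilon)=U\pi_{\mathbf i}(\varepsilon)U,\\
&S_{\mathbf i}(\varepsilon)=X_{i_1}w_{i_1}(\varepsilon_{i_1})\cdots X_{i_\ell}w_{i_\ell}(\varepsilon_{i_\ell}).
\end{align*}
We call $C_{\mathbf i}(\varepsilon)$ a Coxeter cell, and the elements of $S_{\mathbf i}(\varepsilon)$ companion matrices.
\end{definition}
Let $c=\sigma_{i_1}\cdots\sigma_{i_\ell}$ and $\beta_{i_n}=\sigma_{i_1}\cdots\sigma_{i_{n-1}}\alpha_{i_n}$. Then $\Lambda(c)=\{\beta_1,\ldots,\beta_\ell\}$ and
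\begin{equation}\label{eq:section}
S_{\mathbf i}(\varepsilon)=U(\Lambda(c))\,\pi_{\mathbf i}(\varepsilon),\qquad
\pi_{\mathbf i}(\varepsilon)=\prod_j h_{\beta_j}(\varepsilon_j)\cdot\pi_{\mathbf i}(1).
\end{equation}
The coroots $\beta_j^\vee$ are obtained from the $\alpha_j^\vee$ by a unitriangular substitution. So they form a basis of $Q^\vee$, and every element of $H\pi_{\mathbf i}(1)$ is some $\pi_{\mathbf i}(\varepsilon)$.

An ordering is \emph{centred at $k$} if it lists the nodes of the Dynkin diagram by non-decreasing distance from $k$. In that case $\Lambda(c)\subseteq\Sigma_k$. Indeed, the reflections that produce $\beta_j$ from $\alpha_j$ add to its support, one after another, the nodes on the path from $j$ to $k$.

The next lemma is a form of Steinberg's cross-section theorem \cite{St65}, compare \cite{HL} and \cite{Sm}.

\begin{lemma}\label{lem:cross}
For any $k$, $\varepsilon$ and any orderings $\mathbf i,\mathbf j$, each element of $C_{\mathbf i}(\varepsilon)$ is $P_k$-conjugate to an element of $S_{\mathbf j}(\varepsilon)$.
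\end{lemma}
\begin{proof}
The Dynkin diagram is a tree. Hence any two orderings are connected by swaps of consecutive nodes that are not joined, and by cyclic shifts $\mathbf i'\mathbf i''\mapsto\mathbf i''\mathbf i'$. A swap changes neither $C_{\mathbf i}$ nor $S_{\mathbf i}$. An element of $C_{\mathbf i'\mathbf i''}$ has the form $ab$ with $a\in U\pi_{\mathbf i'}U$, $b\in U\pi_{\mathbf i''}U$, and then $ba\in C_{\mathbf i''\mathbf i'}$. One of $a,b$ lies in $P_k$, so $ab$ and $ba$ are $P_k$-conjugate. The same argument applies to $S_{\mathbf i}$.

We may therefore assume that $\mathbf i=\mathbf j$ and $c=c_+c_-$, where each of $c_\pm$ is a product of commuting simple reflections. Let $v_n=c_+c_-c_+\cdots$ have $n$ factors. If $h$ is the Coxeter number, this expression for $v_h$ is a reduced expression of the longest element, see \cite{St59} or \cite[Ch.~V, \S6, Exercise~2]{Bou}. So the sets $\Lambda(v_n)$, $n\leqslant h$, increase to $\Phi^+$, and $\Lambda(v_n)=\Lambda(c)\sqcup c\Lambda(v_{n-2})$ for $2\leqslant n\leqslant h$.

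Put $\pi=\pi_{\mathbf i}(\varepsilon)$. For $u\in U(\Lambda(v_n))$ we get $u\pi=\zeta\pi u'$ with $\zeta\in U(\Lambda(c))$ and $u'\in U(\Lambda(v_{n-2}))$. This is $U$-conjugate to $u'\zeta\pi$, and $u'\zeta\in U(\Lambda(v_{\max(n-2,2)}))$. Starting from $n=h$ we arrive at $U(\Lambda(c))\pi$.
\end{proof}

Let $K(\varepsilon)$ be the set of elements conjugate in $E$ to an element of $C_{\mathbf i}(\varepsilon)$. By Lemma~\ref{lem:cross} it does not depend on $\mathbf i$.

\begin{lemma}\label{lem:place}
For any $k$ and any $y\in C_{\mathbf i}(\varepsilon)$, each element of $K(\varepsilon)$ is conjugate to an element of $U_ky$.
\end{lemma}
\begin{proof}
Let $\mathbf j$ be centred at $k$, so that $S_{\mathbf j}(\varepsilon)\subseteq U_k\pi_{\mathbf j}(\varepsilon)$. By Lemma~\ref{lem:cross}, $p^{-1}yp\in U_k\pi_{\mathbf j}(\varepsilon)$ for some $p\in P_k$. Then $p^{-1}U_kyp=U_k\pi_{\mathbf j}(\varepsilon)$ contains $S_{\mathbf j}(\varepsilon)$, which meets every conjugacy class in $K(\varepsilon)$.
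\end{proof}

Fix a set $J$ of nodes whose fundamental coweights generate $P^\vee/Q^\vee$. We take $J=\{1\}$ for $\mathsf A_\ell,\mathsf B_\ell,\mathsf E_6$, $J=\{\ell\}$ for $\mathsf C_\ell,\mathsf E_7$, $J=\{\ell-1,\ell\}$ for $\mathsf D_\ell$, and $J=\varnothing$ for $\mathsf E_8,\mathsf F_4,\mathsf G_2$.

\begin{lemma}\label{lem:reduce}
Let $g$ be conjugate to an element of $UHU^-$. There are $a\in K(\varepsilon)$ and $b\in K(1)$, where $\varepsilon_i=1$ for $i\notin J$, with the following property. Whenever $a'\sim a$ and $b'\sim b$, the element $g$ is the product of a conjugate of $a'b'^{-1}$ and a commutator.
\end{lemma}
\begin{proof}
We may assume $g=uhv$ with $u\in U$, $h\in H$, $v\in U^-$. Put $\pi=\pi_{\mathbf i}(1)$, $a=uh\pi$ and $b=v^{-1}\pi$. Then $g=ab^{-1}$ and $a\in K(\varepsilon)$ for some $\varepsilon$. Since $w_i(1)=w_{-\alpha_i}(-1)$, Lemma~\ref{lem:cross} for the opposite system of positive roots makes $b$ conjugate to an element of $\prod X_{-\alpha_i}w_i(1)=\prod w_i(1)X_i\subseteq C_{\mathbf i}(1)$.

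Conjugation by $t\in H$ replaces each $\varepsilon_i$ with $\alpha_i(t)\varepsilon_i$. The map $t\mapsto(\alpha_i(t))_i$ is the natural map $Q^\vee\otimes R^*\to P^\vee\otimes R^*=(R^*)^\ell$. Its cokernel $(P^\vee/Q^\vee)\otimes R^*$ is covered by the coordinates in $J$, so we can make $\varepsilon_i=1$ outside $J$.

Finally, if $a=pa'p^{-1}$, then $g=p(a'b'^{-1})p^{-1}\cdot(pb'p^{-1})b^{-1}$, and $(pb'p^{-1})b^{-1}$ is a commutator.
\end{proof}

It remains to choose $a',b'$ so that $a'b'^{-1}$ is a commutator. The calculation in part (a) below is the familiar one for the derivative of the commutator map, see \cite[Proposition~3.1]{AGKS}.

\begin{lemma}\label{lem:lift}
Let $x,y$ be elements of a group that normalise a subgroup $N$.
\begin{itemize}
\item[(a)] If $N$ is abelian, written additively, and $M=(x-1)N+(y-1)N$, then $\{[ax,by]\mid a,b\in N\}=M[x,y]$.
\end{itemize}
Suppose now that $N=N_1\supseteq N_2\supseteq\cdots$ is a finite central series, normalised by $x$ and $y$, with factors $V_n=N_n/N_{n+1}$.
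\begin{itemize}
\item[(b)] If $(x-1)V_n+(y-1)V_n=V_n$ for all $n$, then every element of $N[x,y]$ is a commutator.
\item[(c)] If $(x-1)V_n=V_n$ for all $n$, then every element of $Nx$ is conjugate to $x$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) One has $[ax,by]=m[x,y]$ with $m=x(1-y)x^{-1}a+xy(1-x^{-1})y^{-1}b$. These elements $m$ fill $xyM$, and $xyM=M$.

(b) Suppose the given element is congruent to $[x',y']$ modulo $N_n$, with $x'\in Nx$ and $y'\in Ny$. These act on $V_n$ as $x$ and $y$ do. So (a), applied modulo $N_{n+1}$, improves the congruence to one modulo $N_{n+1}$.

(c) For $a,b\in N_n$ one has $b(ax)b^{-1}\equiv(a+(1-x)b)x$ modulo $N_{n+1}$, and we conclude by induction on $n$.
\end{proof}

For $m\geqslant2$, $m\neq5$, put $f_m=T^m-T+(-1)^m$, and put $f_5=T^5-T^3-1$. Let $g_m\in SL(m,\mathbb Z)$ be a matrix with characteristic polynomial $f_m$.

\begin{lemma}\label{lem:poly}
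In any field, $1$ is not a root of $f_m$. For $m=3,5$ no product of two roots of $f_m$, distinct or not, equals $1$.
\end{lemma}
\begin{proof}
We have $f_m(1)=\pm1$. For $m=3,5$ the polynomial is $T^m-T^{m-2}-1$. If both $\lambda$ and $\lambda^{-1}$ are roots, then $\lambda^{m-2}+1=\lambda^m=1-\lambda^2$. This forces $\lambda=-1$, but $f_m(-1)=-1$.
\end{proof}

For $\Phi\neq\mathsf A_1,\mathsf C_2,\mathsf G_2$ we choose a node $k$ and a chain of type $\mathsf A_{m-1}$ as follows.
\[
\begin{array}{c|c|c|c|c|c}
\Phi&\mathsf A_\ell&\mathsf B_\ell,\mathsf C_\ell\ (\ell\geqslant3)&\mathsf D_\ell\ (\ell\geqslant4)&\mathsf E_6,\mathsf E_7,\mathsf E_8&\mathsf F_4\\\hline
k&1&3&1&5&2\\
\text{chain}&2,\ldots,\ell&1,2&2,\ldots,\ell-1&1,3,4,2&3,4\\
m&\ell&3&\ell-1&5&3
\end{array}
\]

\begin{lemma}\label{lem:radical}
Let $\Phi\neq\mathsf A_1,\mathsf C_2,\mathsf G_2$ and let $k$ be as in the table. Every element of $U_k$ is a commutator in $E$. If $\Phi\neq\mathsf E_8,\mathsf F_4$, so is every element of $U_kU_k^-$.
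\end{lemma}
\begin{proof}
Filter $U_k$ by the value of $m_k$. This is a central series. Its factor $V_n$ is a representation of the Levi subgroup, defined over $\mathbb Z$, whose weights are the roots $\beta$ with $m_k(\beta)=n$. The chain gives a homomorphism from $SL_m$ to the Levi subgroup. Let $x\in E$ be the image of $g_m$, and let $\epsilon_1,\ldots,\epsilon_m$ be the weights of the natural representation of $SL_m$. We restrict the roots $\beta\in\Sigma_k$ to the diagonal torus of $SL_m$.

For $\mathsf A_\ell$ and $\mathsf D_\ell$ the roots are of the form $e_1\pm e_j$, and they restrict to weights $\pm\epsilon_i$.

For $\mathsf B_\ell$ and $\mathsf C_\ell$ the roots are among $e_i$, $e_i\pm e_r$, $e_i+e_j$ with $i,j\leqslant3<r$. They restrict to $\epsilon_i$ or $\epsilon_i+\epsilon_j$, where $i=j$ is allowed.

For $\mathsf E_\ell$ the pairings of $\beta$ with the coroots of $SL_5$ lie in $\{0,\pm1\}$, so its restriction is zero or minuscule. Modulo the root lattice of $SL_5$ it equals $m_5(\beta)$ times the restriction of $\alpha_5$, which is a non-zero class in $\mathbb Z/5$. Thus for $m_5(\beta)<5$ the restriction is $\pm\epsilon_i$ or $\pm(\epsilon_i+\epsilon_j)$. The largest value of $m_5$ is $2,3,5$ for $\ell=6,7,8$ respectively.

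For $\mathsf F_4$ the pairings are at most $2$ in absolute value, and the class in $\mathbb Z/3$ is non-zero when $m_2(\beta)<3$. The restriction is then $\pm\epsilon_i$ or $\pm2\epsilon_i$. The largest value of $m_2$ is $3$.

Over $\overline{\mathbb F}_p$ the matrix $g_m$ is conjugate to a triangular one, so the eigenvalues of $x$ on $V_n$ are the values of these weights at the roots of $f_m$. By Lemma~\ref{lem:poly} they differ from $1$, for every prime $p$. Hence the integer $\det(x-1\mid V_n)$ is $\pm1$, except for the top factor in the types $\mathsf E_8$ and $\mathsf F_4$. The same holds for $x^{-1}$ and the factors of $U_k^-$.

Let $\Phi\neq\mathsf E_8,\mathsf F_4$, $u\in U_k$ and $v\in U_k^-$. By Lemma~\ref{lem:lift}(c), $ux\sim x$ and $x^{-1}v\sim x^{-1}$. So $uv=(ux)(x^{-1}v)$ is a commutator, as in the method of \cite{EG}.

For $\mathsf E_8$ the top factor is the natural representation, or its dual, of the group $SL_4$ on the nodes $6,7,8$. For $\mathsf F_4$ it is the natural representation of the group $SL_2$ on the node $1$. Let $y$ be the image of $g_4$, respectively $g_2$. Then $y-1$ is invertible on the top factor and $[x,y]=1$, so Lemma~\ref{lem:lift}(b) applies.
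\end{proof}

\section{Units in rings of stable rank $1$}
A ring $R$ has \emph{stable rank $1$} if $(a,b)=R$ implies that $a+bR$ contains a unit. This property passes to quotient rings, and it implies that units lift from every quotient ring. The following lemma is needed only for $\mathsf A_1$, $\mathsf C_2$ and $\mathsf G_2$.

\begin{lemma}\label{lem:units}
Let $R$ have stable rank $1$ and let $r\in R$.
\begin{itemize}
\item[(a)] If every homomorphism $R\to\mathbb F_2$ kills $r$, then $r\in(u^2-1,\,v-1)$ for some $u,v\in R^*$.
\item[(b)] If there is no homomorphism $R\to\mathbb F_2$, and every homomorphism $R\to\mathbb F_3$ kills $r$, then $r\in(u^2-1,\,v^2-1)$ for some $u,v\in R^*$.
\end{itemize}
\end{lemma}
\begin{proof}
In (b) the element $3-2r$ satisfies the same hypothesis, and $r\in(3-2r,3)$. So in (b) we assume $r\equiv1\pmod 2$, and we shall put both $r$ and $3$ into $(u^2-1,v^2-1)$. Let $F(T)=T(T+r)$ in (a), and $F(T)=T(T+r)(2T+r)$ in (b). We claim that there are $\tau,t\in R$ with
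\begin{equation}\label{eq:claim}
(F(\tau),\,t^3-t)=R,\qquad \tau\equiv1,\quad t\equiv-2\pmod r.
\end{equation}

Assume this for the moment. Choose a unit $u\equiv t\pmod{F(\tau)}$. In (b) the element $t$ is invertible modulo $r$ as well, so we can take $u\equiv t\pmod{rF(\tau)}$, and then $u^2-1\equiv3\pmod r$. Modulo $u^2-1$ all factors of $F(\tau)$ are invertible. Choose a unit $v\equiv(\tau+r)/\tau\pmod{u^2-1}$. Then $r\equiv\tau(v-1)$, and in (b) the element $v+1\equiv(2\tau+r)/\tau$ is invertible modulo $u^2-1$. The lemma follows.

We prove \eqref{eq:claim} by running one argument twice. The first time we assume $2=0$ in $R$ and put $\kappa=r$, $B=\{0,1\}$. Here $F=T(T+r)$ in both (a) and (b). The second time $R$ is general, $\kappa=2r$ and $B=\{0,1,-1\}$. Call a pair $(\tau,t)$ \emph{good} at a prime ideal $\mathfrak p$ if $\mathfrak p$ does not contain both $F(\tau)$ and $t^3-t$.

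\emph{Step 1.} A pair congruent to $(1,-2)$ modulo $r$ is good at all primes containing $r$. In the first run take the pair $(1,-2)$. In the second run take a solution of \eqref{eq:claim} over $R/2R$ and lift it, keeping the congruences. In both runs the pair is good at all primes containing $\kappa$. From now on we change it only by multiples of $\kappa$.

\emph{Step 2.} Let $D(T)=T(T^2-1)(4T^2-1)(16T^2-1)$, and let $\mathfrak s$ be the ideal generated by all $D(s)$, $s\in R$. The polynomial $D$ is non-zero in every characteristic. So $R/\mathfrak p$ is a finite field for every prime $\mathfrak p\supseteq\mathfrak s$, and $R/\mathfrak s$ is zero-dimensional.

If such a prime does not contain $\kappa$, the hypotheses give $|R/\mathfrak p|>\deg F$. Hence for every $\mathfrak p\supseteq\mathfrak s$ there is $c\in R$ such that $(\tau+\kappa c,t)$ is good at $\mathfrak p$. Goodness is an open condition on $\mathfrak p$, and any open cover of $\Spec R/\mathfrak s$ is refined by a finite partition given by idempotents. So a single $c$ serves all $\mathfrak p\supseteq\mathfrak s$. Replacing $\tau$ with $\tau+\kappa c$, we get
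\[ \bigl(F(\tau),\,t^3-t,\,\kappa D(s_1),\ldots,\kappa D(s_n)\bigr)=R \]
for some $s_1,\ldots,s_n\in R$.

\emph{Step 3.} We remove the generators $\kappa D(s_i)$ one at a time. Working modulo the others, we may assume $(F(\tau),t^3-t,f)=R$, where $f=\kappa D(s)$. Let $i$ run over the pairs $(\xi_i,b_i)$, where $\xi_i$ is one of the linear factors of $F$ and $b_i\in B$. Put
\[ d_i=\xi_i\bigl(\tau-sr(t-b_i)\bigr). \]
A prime $\mathfrak p$ that does not contain $f$ contains at most one $d_i$. Indeed, $d_i\in\mathfrak p$ means that $(\tau-srt)/r=\theta_i-sb_i$ in the residue field, where $\theta_i\in\{0,-1,-\frac12\}$ and $r\theta_i$ is the root of $\xi_i$. Two such equations would give $s\in\{0,\pm1,\pm\frac12,\pm\frac14\}$, or $s\in\{0,1\}$ in the first run. This contradicts $D(s)\notin\mathfrak p$.

Put $f_i'=f\prod_{j\neq i}d_j$. A prime containing $t-b_i$, $d_i$ and $f_i'$ would contain $f$, $F(\tau)$ and $t^3-t$, so there is no such prime. Since $R/d_iR$ has stable rank $1$, there is $c_i$ such that $t-b_i+c_if_i'$ is invertible modulo $d_i$. Put $\rho=\sum c_if_i'\in fR$ and $(\tau',t')=(\tau+sr\rho,\,t+\rho)$. This leaves every $d_i$ unchanged, and $t'-b_i$ is invertible modulo $d_i$. A prime containing $F(\tau')$ and $t'^3-t'$ would contain $\xi_i(\tau')$ and $t'-b_i$ for some $i$, and therefore $d_i$. This is impossible, so $(F(\tau'),t'^3-t')=R$.
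\end{proof}

\section{Proof of the main result}
\begin{lemma}\label{lem:generic}
Let $R$ be any commutative ring and $\Phi\neq\mathsf A_1,\mathsf C_2,\mathsf G_2$. Every element of $UHU^-$ is a product of two commutators in $E$.
\end{lemma}
\begin{proof}
Take $a,b,\varepsilon$ from Lemma~\ref{lem:reduce}, the node $k$ from Lemma~\ref{lem:radical}, and an ordering centred at $k$, which we drop from the notation. The set $J$ has at most one element, except for $\mathsf D_\ell$. In that case we use the ordering $1,\ldots,\ell$, for which the roots $\beta_j$, $j\in J$, are $e_1\pm e_\ell$. So the groups $\langle X_{\beta_j},X_{-\beta_j}\rangle$, $j\in J$, always commute with each other. Put
\[ y=\prod_{j\in J}x_{-\beta_j}(\varepsilon_j^{-1})\cdot\pi(\varepsilon). \]
Since $c^{-1}(-\beta_j)$ is positive, $y\in\pi(\varepsilon)U\subseteq C(\varepsilon)$. By Lemma~\ref{lem:place} there are $a'\in U_ky$ and $b'\in U_k\pi(1)$ conjugate to $a$ and $b$. By \eqref{eq:section},
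\[ a'b'^{-1}\in U_k\cdot\prod_{j\in J}x_{-\beta_j}(\varepsilon_j^{-1})h_{\beta_j}(\varepsilon_j)\cdot U_k. \]
Multiplication of $2\times2$ matrices shows that
\[ x_{-\beta}(u^{-1})h_\beta(u)=x_\beta(u-1)\,x_{-\beta}(1)\,x_\beta(u^{-1}-1). \]
All $\beta_j$ lie in $\Sigma_k$, so $a'b'^{-1}$ belongs to $U_kU_k^-U_k$ and is conjugate to an element of $U_kU_k^-$. For $\mathsf E_8$ and $\mathsf F_4$ the set $J$ is empty, and $a'b'^{-1}\in U_k$. In either case $a'b'^{-1}$ is a commutator by Lemma~\ref{lem:radical}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Phi$ be a reduced irreducible root system and $R$ a commutative ring of stable rank $1$. If $\Phi=\mathsf A_1$, assume that $\mathbb F_2$ is not a residue field of $R$. Then every element of the commutator subgroup of $E(\Phi,R)$ is a product of two commutators of elements of $E(\Phi,R)$. If $\Phi\neq\mathsf A_1,\mathsf C_2,\mathsf G_2$, this holds for every element of $E(\Phi,R)$.
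\end{theorem}
\begin{proof}
Over a ring of stable rank $1$ one has the Gauss decomposition $E=HUU^-U$ \cite[Theorem~1]{SSV}, so every element of $E$ is conjugate to an element of $UHU^-$. By Lemma~\ref{lem:generic} only three root systems remain. Let $g\in[E,E]$. For $\mathsf G_2$ and $\mathsf C_2$ we take $a,b$ from Lemma~\ref{lem:reduce}. Note that $a'b'^{-1}\in[E,E]$ for all $a'\sim a$, $b'\sim b$.

\smallskip
\emph{The case $\Phi=\mathsf G_2$.} Here $J=\varnothing$. Choose $a',b'\in S_{(1,2)}(1)$. Then
\[ a'b'^{-1}=x_{\alpha_1}(r)x_\beta(s),\qquad\beta=3\alpha_1+\alpha_2, \]
for some $r,s\in R$. Write $\beta=\delta+\delta'$ with the long roots $\delta=-\alpha_2$ and $\delta'=3\alpha_1+2\alpha_2$. Let $u,v\in R^*$. Since $P^\vee=Q^\vee$, there is $h\in H$ with $\alpha_1(h)=v$ and $\alpha_2(h)=1$. Put
\[ x=h_{\alpha_1}(u)x_\delta(1),\qquad y=h\,x_{\delta'}(t). \]
The element $h$ commutes with $X_\delta$, and $h_{\alpha_1}(u)$ commutes with $X_{\delta'}$ because $\delta'\perp\alpha_1$. So $[x,y]$ is the conjugate of $[x_\delta(1),x_{\delta'}(t)]=x_\beta(\pm t)$ by $h_{\alpha_1}(u)h$, and $[x,y]=x_\beta(s)$ for a suitable $t$.

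In particular long root elements are commutators, and $x_{\alpha_1}(r)\in[E,E]$. The group $E(\mathsf G_2,\mathbb F_2)$ is not perfect, so its short root elements, being conjugate to each other, lie outside its commutator subgroup. Hence every homomorphism $R\to\mathbb F_2$ kills $r$. Take $u,v$ from Lemma~\ref{lem:units}(a). The groups $X_\delta$ and $X_{\delta'}$ centralise $X_{\alpha_1}$, so $x$ and $y$ act on it as multiplication by $u^2$ and $v$. By Lemma~\ref{lem:lift}(a), $x_{\alpha_1}(r)[x,y]=a'b'^{-1}$ is a commutator.

\smallskip
\emph{The case $\Phi=\mathsf C_2$.} Let $E$ act on the symplectic module $Re_1\oplus R^2\oplus Re_{-1}$, with $\langle e_1,e_{-1}\rangle=1$ and $\langle\xi,\eta\rangle=\xi_1\eta_2-\xi_2\eta_1$ on $R^2$. The group $U_1$ consists of the maps
\[ n(\xi,t):\quad e_1\mapsto e_1,\quad \eta\mapsto\eta+\langle\xi,\eta\rangle e_1,\quad e_{-1}\mapsto e_{-1}+\xi+te_1. \]
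The Levi subgroup consists of the block diagonal matrices $(u,m)=\operatorname{diag}(u,m,u^{-1})$ with $u\in R^*$ and $m\in SL(2,R)=E(2,R)$. We identify $m$ with $(1,m)$. One has
\begin{align*}
&n(\xi,t)\,n(\eta,t')=n(\xi+\eta,\;t+t'+\langle\xi,\eta\rangle),\\
&(u,m)\,n(\xi,t)\,(u,m)^{-1}=n(um\xi,\,u^2t).
\end{align*}
For every $\tau\in R$ we have
\[ z:=\begin{pmatrix}1&-1\\-1&2\end{pmatrix}=[m_\tau,m'],\quad\text{where }
m_\tau=\begin{pmatrix}0&-1\\1&\tau\end{pmatrix},\quad m'=\begin{pmatrix}1&1\\0&1\end{pmatrix}. \]
Since $(z-1)(z-2)=1$, conjugation by $n((z-2)\eta,0)$ takes $n(\eta,t)z$ to
\begin{equation}\label{eq:heis}
n(0,\,t+\langle z\eta,\eta\rangle)\,z=n(0,\,t+\eta_1^2-\eta_1\eta_2-\eta_2^2)\,z.
\end{equation}

Here $J=\{2\}$. Put $l=x_{\alpha_2}(2-\varepsilon_2^{-1})w_2(1)$. The lower left entry of the $2\times2$ matrix $zl$ is $-\varepsilon_2^{-1}$, so $zl\in X_2w_2(\varepsilon_2)X_2$. Thus $zlw_1(1)\in C_{(2,1)}(\varepsilon)$ and $lw_1(1)\in C_{(2,1)}(1)$. By Lemma~\ref{lem:place} we can choose $a'\in U_1zlw_1(1)$ and $b'\in U_1lw_1(1)$. Then $a'b'^{-1}\in U_1z$, and by \eqref{eq:heis} it is conjugate to $n(0,r)z$ for some $r\in R$.

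As $z$ is a commutator, the transvection $n(0,r)$ lies in $[E,E]$. The group $Sp(4,\mathbb F_2)\cong S_6$ is not perfect and is generated by its transvections, which are all conjugate. So every homomorphism $R\to\mathbb F_2$ kills $r$. Take $u,v$ from Lemma~\ref{lem:units}(a) and put $\mathfrak a=(u^2-1,v^2-1)$. For $p,q\in R$ set
\[ \tau=u^{-1}(q+u^2+1),\quad \xi=(p-u,1)^{\mathsf T},\quad x=(u,m_\tau),\quad y=n(\xi,0)\,(v,m'). \]
Then $[x,y]=n(um_\tau\xi,0)\,z\,n(-\xi,0)$. This is $U_1$-conjugate to $n(\eta,\langle\eta,\xi\rangle)z$, where $\eta=um_\tau\xi-\xi=(-p,\,up+q)^{\mathsf T}$. By \eqref{eq:heis}, $[x,y]$ is $U_1$-conjugate to $n(0,r_0)z$ with
\begin{align*}
r_0&=-p-(up+q)(p-u)+p^2+p(up+q)-(up+q)^2\\
&=(1-u^2)(p^2-p)+q(u-q-2up).
\end{align*}
The subgroup $n(0,R)$ is central in $U_1$, and $x,y$ act on it as $u^2,v^2$. By Lemma~\ref{lem:lift}(a), $n(0,r)z$ is a commutator as soon as $r\equiv r_0\pmod{\mathfrak a}$.

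Modulo $\mathfrak a+2R$ we have $u^2\equiv1$ and $(v-1)^2\equiv0$, hence $r^2\equiv0$. Let $q$ be a unit congruent to $u(1+r)$ modulo $\mathfrak a+2R$. Then $rq^{-1}\equiv ur\equiv u-q$ modulo $\mathfrak a+2R$. So there is $p$ with $rq^{-1}\equiv u-q-2up\pmod{\mathfrak a}$, which gives $r\equiv r_0\pmod{\mathfrak a}$.

\smallskip
\emph{The case $\Phi=\mathsf A_1$.} Here $E=SL(2,R)$. Call a matrix \emph{cyclic} if one of its off-diagonal entries is a unit. Cyclic elements of $E$ with equal traces are conjugate in $GL(2,R)$, and such conjugation preserves the set of commutators of $E$. We first show that
\begin{equation}\label{eq:trace}
\begin{gathered}
\text{a cyclic element of $E$ is a commutator if its trace}\\
\text{is congruent to $3$ modulo $u^2-1$ for some $u\in R^*$.}
\end{gathered}
\end{equation}
Let the trace be $2+s$, where $s\equiv1\pmod{u^2-1}$, and put
\[ x=\begin{pmatrix}u&0\\1&u^{-1}\end{pmatrix},\qquad y_s=\begin{pmatrix}u^{-1}&s\\0&u\end{pmatrix}. \]
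The product $y_sx$ is cyclic of trace $2+s$, so it suffices to show that $y_s\sim x^{-1}$. The matrix $y_s$ is $U$-conjugate to $y_1$. The matrices $y_1$ and $w_1(1)x^{-1}w_1(1)^{-1}$ have the same trace and the upper right entry $1$, so they are $U^-$-conjugate. This proves \eqref{eq:trace}.

After conjugating $g$ by an element of $U$ we may assume that $g_{11}$ is a unit. For $t\in R$ put $b_t=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$. Both $b_t$ and $gb_t$ are cyclic, and
\[ \tr b_t=t,\qquad\tr(gb_t)=3+g_{11}(t-3)+r,\qquad\text{where } r=\tr(gb_3)-3. \]
By \eqref{eq:trace}, $b_3$ is a commutator, so $gb_3\in[E,E]$. The commutator subgroup of $SL(2,\mathbb F_3)$ is the quaternion group, whose non-scalar elements have trace $0$. Hence every homomorphism $R\to\mathbb F_3$ kills $r$. By Lemma~\ref{lem:units}(b), $r=p(u^2-1)+q(v^2-1)$ with $u,v\in R^*$ and $p,q\in R$. For $t=3-g_{11}^{-1}q(v^2-1)$ both $b_t$ and $gb_t$ are commutators by \eqref{eq:trace}, and $g=(gb_t)b_t^{-1}$.
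\end{proof}

\section{Final remarks}
The elementary Chevalley groups for other weight lattices are quotients of $E(\Phi,R)$, so Theorem~\ref{thm:main} holds for them too. In particular it answers Problems 1 and 2 of \cite{SSV} for all perfect groups.

Theorem~\ref{thm:main} is sharp in two respects. Part (a) below extends to all types an observation made for $SL_n$ in \cite[Proposition~3.2 and Corollary~3.3]{AGKS}, and uses the same idea.

\begin{theorem}\label{thm:sharp}
\textup{(a)} For every $\Phi$ there is a finite local ring $R$ such that $E(\Phi,R)$ is perfect and has commutator width exactly $2$.

\textup{(b)} For the local ring $R=\mathbb F_2[t_1,t_2,\ldots]/(t_1,t_2,\ldots)^3$ the group $E(\mathsf A_1,R)$ has infinite commutator width.
\end{theorem}
\begin{proof}
Local rings have stable rank $1$, and over them $E$ is the whole simply connected Chevalley group.

(a) Let $k$ be a finite field with at least $4$ elements, and let $e_1,\ldots,e_d$ be a basis of the Lie algebra $\mathfrak g$ of the Chevalley group over $k$. Put $R=k\oplus\mathfrak m$, where $\mathfrak m^2=0$ and $\mathfrak m$ has a basis $t_1,\ldots,t_d$. There is $u\in k^*$ with $u^2\neq1$, so all root elements are commutators and $E$ is perfect. Moreover, $E=(\mathfrak g\otimes\mathfrak m)\rtimes E(\Phi,k)$.

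Suppose that $\sum e_i\otimes t_i$ is a commutator. By Lemma~\ref{lem:lift}(a) there are commuting $x,y\in E(\Phi,k)$ with $(x-1)\mathfrak g+(y-1)\mathfrak g=\mathfrak g$. Pass to the algebraic closure of $k$. In a simply connected semisimple group, two commuting semisimple elements lie in a common maximal torus \cite[Part~II, \S5]{SS}. So the subspace of $\mathfrak g$ fixed by the semisimple parts of $x$ and $y$ is non-zero. It is a direct summand of $\mathfrak g$ as an $\langle x,y\rangle$-module. On it $x-1$ and $y-1$ are commuting nilpotent operators, so their images cannot span it. This is a contradiction.

(b) The group $SL(2,R)$ maps onto $SL(2,R_n)$, where $R_n$ is the analogous ring in $n$ variables, with maximal ideal $\mathfrak m$. The congruence subgroup $N$ of level $\mathfrak m^2$ consists of the matrices $1+X$, where $X$ has entries in $\mathfrak m^2$ and trace $0$. Put $s=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The homomorphism $\lambda\colon N\to\mathfrak m^2$, $\lambda(1+X)=\tr(sX)$, is invariant under conjugation, because the conjugates of $s$ in $SL(2,\mathbb F_2)$ are $s$ and $s+1$. Let $\Gamma=SL(2,R_n)/\ker\lambda$, and let $Z$ be the image of $N$, a central subgroup of $\Gamma$.

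For $p,q\in\mathfrak m$ the commutator $[x_{\alpha_1}(p),x_{-\alpha_1}(q)]$ is the scalar matrix $1+pq$, on which $\lambda$ takes the value $pq$. Hence $Z\cong\mathfrak m^2$ has order $2^{n(n+1)/2}$ and lies in $[\Gamma,\Gamma]$. On the other hand, $|\Gamma/Z|=6\cdot8^n$, so $\Gamma$ has at most $|\Gamma/Z|^2\leqslant2^{6(n+1)}$ commutators. Its commutator width is therefore at least $n/12$.
\end{proof}

Lemma~\ref{lem:generic} makes no assumption on the ring, so it also applies to longer factorizations. Let $\Phi\neq\mathsf A_1,\mathsf C_2,\mathsf G_2$, and suppose that $E=(UU^-)^mU$. Every element is conjugate to one in $(UU^-)^m$. Collecting the factors from $U$ on the left costs $m-1$ commutators and leaves an element of $UU^-$. So the commutator width is at most $m+1$. For $R=\mathbb Z[1/p]$ one can take $m=2$ \cite{VSS,Vs}, which gives the bound $3$ for all these root systems.

\end{document}
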